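\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\curlop}{\nabla\times}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Ground and bound states of nonlinear Maxwell equations in an anisotropic bounded medium: a short proof}
\author{Claude}
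\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartsch and Mederski on ground states and infinitely many bound states of
\[
\left\{
\begin{aligned}
&\curlop(\mu(x)^{-1}\curlop E)-V(x)E=\pa_EF(x,E)&&\quad\text{in }\Om,\\
&\nu\times E=0&&\quad\text{on }\pa\Om,
\end{aligned}
\right.
\]
where $\Om\subset\R^3$ is a bounded Lipschitz domain, $\mu$ and $V$ are positive definite tensors, and $F$ is superquadratic and subcritical. An elementary lemma on convex functions reduces all cases to the classical minimax theorems, and three of the original hypotheses turn out to be unnecessary. When $F$ is cut off at small fields, the original proof uses the convexity of $F$, which its hypotheses do not imply. We assume a weaker convexity property in that case, and we show by a counterexample that the theorem is false without it.
\end{abstract}

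{\bf MSC 2020:} Primary: 35Q60; Secondary: 35J20, 58E05, 78A25

{\bf Key words:} time-harmonic Maxwell equations; anisotropic media; ground state; convex reduction; linking

\section{Introduction}

Consider a nonlinear medium $\Om\subset\R^3$ with permeability tensor $\mu(x)$, free of charges and currents and enclosed by a perfect conductor. The profile $E$ of an electric field $\Re\{E(x)e^{i\omega t}\}$ then satisfies
\begin{equation}\label{eq:main}
\curlop\left(\mu(x)^{-1}\curlop E\right)-V(x)E=f(x,E)\quad\text{in }\Om,\qquad
\nu\times E=0\quad\text{on }\pa\Om.
\end{equation}
Here $V$ is $\omega^2$ times the permittivity tensor, $f=\pa_EF$ comes from the nonlinear polarization, and $\nu$ is the outer normal. By a solution we mean a critical point of the energy
\[
J(E)=\frac12\int_\Om\langle\mu(x)^{-1}\curlop E,\curlop E\rangle\,dx-\int_\Om G(x,E)\,dx,
\]
where
\[
G(x,u):=\frac12\langle V(x)u,u\rangle+F(x,u).
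\]
The difficulty lies in the curl-free fields. They form an infinite-dimensional space on which $J\le0$ and for which no compact embedding is available.

Bartsch and Mederski obtained ground and bound states in \cite{BM1} for constant scalar $\mu$ and $V$, and in \cite[Theorem~2.2]{BM} for anisotropic media; see also their survey \cite{BMs}. The proof in \cite{BM} rests on two abstract critical point theorems, formulated in a mixed norm--weak topology. One works on the Nehari--Pankov manifold, following Szulkin and Weth \cite{SW}, and the other on a larger constraint. Both require the continuity of a map which parametrizes the constraint, hence strictness assumptions and a strong convergence argument for curl-free fields. Mederski, Schino and Szulkin \cite{MSS} extended this theory to a non-strict monotonicity condition in their work on $\R^3$, and Bieganowski \cite{Bi} recently adapted it to sign-changing nonlinearities. Mandel \cite{Ma} found a dual variational approach which avoids the constraints. He assumes that $F$ is radial in $E$ and that $\Om$ and $V$ are more regular, so his result does not contain the theorem of \cite{BM}.

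We maximize $J$ over the curl-free fields. This is a saddle point reduction in the sense of Amann \cite{Am}. For curl-curl problems it goes back to Benci and Fortunato \cite{BF}, and \cite[Theorem~4.4]{BM} and \cite{MSS} contain the versions closest to ours. The simplification comes from three observations.
\begin{itemize}
\item The maximal \emph{value} is of class $\cC^1$ by a standard fact of convex analysis. We never ask how the maximizer varies, so we need neither a constraint manifold nor the strong convergence of curl-free fields.
\item The two sets of structural hypotheses in \cite{BM} imply the same pointwise inequalities, which bound Palais--Smale sequences directly. Both cases thus follow at once from the minimax theorems in Rabinowitz's book \cite{Ra}.
\item Testing the equation with a single field separates the solutions of positive energy from the others. This gives a ground state, also in a case where \cite{BM} needs a further hypothesis.
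\end{itemize}
The proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof}. Section~\ref{sec:example} is not part of it. There we show that the statement in \cite{BM} needs a correction for nonlinearities which are both non-radial and cut off at small fields.

\section{Statement of results}\label{sec:results}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain. We write $L^q=L^q(\Om,\R^3)$, with norm $|\cdot|_q$. The completions of $\cC_0^\infty(\Om,\R^3)$ in the norms $|E|_2+|\curlop E|_2$ and $|E|_p+|\curlop E|_2$ are denoted by $H_0(\curl;\Om)$ and $W^p_0(\curl;\Om)$, respectively. Let $\cV$ consist of all $v\in H_0(\curl;\Om)$ such that $\int_\Om\langle V(x)v,\psi\rangle\,dx=0$ for each curl-free $\psi\in\cC_0^\infty(\Om,\R^3)$. We keep the labels of \cite{BM} for the hypotheses.
\begin{itemize}
\item[(L1)] The tensors $\mu,V\in L^\infty(\Om,\R^{3\times3})$ are symmetric and uniformly positive definite.
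\item[(L2)] For some $p\in(2,6)$ the space $\cV$ embeds compactly into $L^p$.
\item[(F0)] $F(x,u)=F_0(x,\chi(u))$, where $\chi(u)=(1-\de/|u|)_+\,u$, $\chi(0)=0$, and $\de\ge0$.
\item[(F1)] $F_0(x,0)=0$, and $f_0=\pa_uF_0$ exists and is a Carath\'eodory function.
\item[(F2)] $f_0(x,u)=o(|u|)$ for $u\to0$, uniformly in $x$.
\item[(F3)] $|f_0(x,u)|\le C(1+|u|^{p-1})$ for some constant $C$.
\item[(F4)] $F_0\ge0$, and $\liminf_{|u|\to\infty}F_0(x,u)/|u|^p>d$ uniformly in $x$, for some $d>0$.
\end{itemize}
The structural hypothesis is either
\begin{itemize}
\item[(F5i)] for a.e.\ $x\in\Om$, all $t\ge0$ and all $u,v\in\R^3$,
\[
\vp(t,x,u,v):=\Big\langle f_0(x,u),\frac{t^2-1}{2}u+tv\Big\rangle+F_0(x,u)-F_0(x,tu+v)\le0,
\]
\end{itemize}
or the pair
\begin{itemize}
\item[(F6i)] $F_0(x,\cdot)$ is convex for a.e.\ $x\in\Om$;
\item[(F7)] $\de=0$, and $\langle f_0(x,u),u\rangle\ge\gamma F_0(x,u)$ with a constant $\gamma>2$.
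\end{itemize}
Taking $t=1$ shows that (F5i) implies (F6i). The following property is therefore automatic if $\de=0$.
\begin{itemize}
\item[(C)] $G(x,\cdot)$ is convex for a.e.\ $x\in\Om$.
\end{itemize}
Solutions are sought in $X:=W^p_0(\curl;\Om)$. As in \cite{BM}, a \emph{ground state} is a minimizer of $J$ on the set of solutions with positive energy.

\begin{Th}\label{thm:main}
Assume (L1)--(L2), (F0)--(F4), and either (F5i) or (F6i)--(F7). If $\de>0$, assume also (C).

a) Problem \eqref{eq:main} has a ground state.

b) If $F$ is even in $u$, then there are solutions $E_n$ of \eqref{eq:main} with $J(E_n)\to\infty$.
\end{Th}

\begin{Rem}
a) Our (F5i) and (F6i) are the first halves of conditions (F5) and (F6) in \cite{BM}. Their second halves, which are strictness assumptions, are not needed. Neither is condition (F8), namely $0<\langle f_0(x,u),u\rangle\le CF_0(x,u)$ for $u\ne0$, which \cite{BM} adds to (F6)--(F7) to obtain a ground state.

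b) If $\de>0$ and $F_0(x,u)=\psi(x,|u|)$ is radial, then (C) is again automatic. Indeed $\psi(x,\cdot)$ is convex and nondecreasing, so $F(x,u)=\psi(x,(|u|-\de)_+)$ is convex.

c) Condition (C) is not listed in \cite[Theorem~2.2]{BM}. However, the proofs of \cite[Lemmas~5.2 and~5.4]{BM} apply (F5) and (F6) to $F$ instead of $F_0$, and for $F$ either of them implies (C). Thus Theorem~\ref{thm:main} contains all parts of \cite[Theorem~2.2]{BM} in every case to which the proof given there applies.
\end{Rem}

Read literally, with (F5) imposed on $F_0$ alone, \cite[Theorem~2.2~a)]{BM} is false.

\begin{Th}\label{thm:example}
There are $\Om$, $\mu$, $V$, $F_0$ and $\de>0$ satisfying (L1)--(L2), (F0)--(F4) and (F5i), with $\vp(t,x,u,v)<0$ whenever $tu+v\ne u$, for which \eqref{eq:main} has no ground state.
\end{Th}

The strict inequality implies the second half of (F5) in \cite{BM}. We do not know whether Theorem~\ref{thm:main}~b) remains true when (C) fails.

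\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants which may change from line to line. We first recall that $X=H_0(\curl;\Om)\cap L^p$. Indeed, a field in the intersection, extended by zero, has its curl in $L^2(\R^3,\R^3)$. To approximate it in $X$, split it by a partition of unity, translate the boundary pieces slightly into the Lipschitz domain $\Om$, and mollify.

Put
\[
(E,E')_\mu=\int_\Om\langle\mu^{-1}\curlop E,\curlop E'\rangle\,dx,\qquad
(E,E')_V=\int_\Om\langle VE,E'\rangle\,dx,
\]
and let $\|E\|^2=(E,E)_\mu$ and $Q(E)=\|E\|^2-(E,E)_V$. Let $\cW_2$ be the kernel of the curl in $H_0(\curl;\Om)$, and let $Y$ be its orthogonal complement with respect to $(\cdot,\cdot)_\mu+(\cdot,\cdot)_V$. Then $(v,w)_V=0$ for $v\in Y$ and $w\in\cW_2$. Hence $Y\subset\cV$, and $Y$ embeds compactly into $L^p$. It follows that
\[
X=Y\oplus\cW,\qquad\text{where }\cW:=\cW_2\cap L^p\text{ is closed in }L^p.
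\]
On the infinite-dimensional Hilbert space $Y$ we use the norm $\|\cdot\|$. It is equivalent to the original one, since a sequence in $Y$ with $|v_n|_2=1$ and $\|v_n\|\to0$ would accumulate at a nonzero element of $Y\cap\cW_2$.

The form $(\cdot,\cdot)_V$ is represented on $Y$ by a compact self-adjoint operator. The spectral theorem gives an orthogonal splitting $Y=Y^+\oplus\tY$ with $\dim\tY<\infty$ such that $Y^+$, $\tY$, $\cW$ are mutually $Q$-orthogonal and
\begin{equation}\label{eq:Q}
Q(v)\ge c\|v\|^2\quad\text{on }Y^+,\qquad Q\le0\quad\text{on }\tY\oplus\cW.
\end{equation}
The component of $E\in X$ in $Y^+$ is denoted by $E^+$.

Apart from (C), the next lemma contains all that we use about the nonlinearity. Set
\[
h(x,u):=\tfrac12\langle f(x,u),u\rangle-F(x,u).
\]

\begin{Lem}\label{lem:F}
Assume (F0)--(F4), and either (F5i) or (F6i)--(F7). Then $F(x,\cdot)$ is of class $\cC^1$, and for each $\eps>0$ there is $C_\eps$ such that for a.e.\ $x$ and all $u,z\in\R^3$:

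a) $|f(x,u)|\le C(1+|u|^{p-1})$ and $\max\{0,c|u|^p-C\}\le F(x,u)\le\eps|u|^2+C_\eps|u|^p$;

b) $\langle f(x,u),z-u\rangle\le\eps|z|^2+C_\eps|z|^p$;

c) $h(x,u)\ge\max\{0,c|u|^p-C\}$, and $h(x,u)=0$ implies $f(x,u)=0$.
\end{Lem}

\begin{proof}
We omit $x$, and first let $\de=0$. Then a) follows from (F1)--(F4), and b) follows from a) and the convexity inequality $\langle f(u),z-u\rangle\le F(z)-F(u)$. For c), note that $f$ vanishes wherever $F$ does, because $F\ge0$. Under (F7) we have $h\ge(\gamma/2-1)F$ and are done. Under (F5i) we take $v=0$ and obtain
\[
(1-t^2)h(u)\ge t^2F(u)-F(tu)\qquad\text{for }t\ge0.
\]
The choice $t=0$ gives $h\ge0$. For $0<t<1$ we deduce $h(u)\ge(ct^2-Ct^p)|u|^p-C$, and we fix $t$ so small that the bracket is positive. If $h(u)=0$, then $F(u)\le F(tu)/t^2\to0$ as $t\to0$. This proves c).

Now let $\de>0$, and let $h_0$ be the function $h$ of $F_0$. For $|u|>\de$ the matrix $T=\chi'(u)$ is symmetric, has norm $1$, and satisfies $Tu=u$. With $y=\chi(u)$ we have $f(u)=Tf_0(y)$. This tends to $0$ as $|u|\downarrow\de$, so $F\in\cC^1$, and $F$ and $f$ vanish for $|u|\le\de$. For $|u|>\de$ we have $u=sy$ with $s>1$, so $\langle f(u),u\rangle=s\langle f_0(y),y\rangle\ge\langle f_0(y),y\rangle$. Therefore
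\[
h(u)\ge h_0(y),\qquad\langle f(u),z-u\rangle\le\langle f_0(y),Tz-y\rangle.
\]
Since $|y|=|u|-\de$ and $|Tz|\le|z|$, the statements a)--c) pass from $F_0$ to $F$.
\end{proof}

\section{Critical point theory}\label{sec:theory}

Our reduction combines two known facts. Partial minimization preserves the differentiability of a convex function, and the Fr\'echet derivative of a convex function is continuous (see \cite{Ph} for the latter). We include the proof.

\begin{Lem}\label{lem:reduction}
Let $W$ be a closed subspace of a reflexive Banach space $Z$, and let $I:Z\to\R$ be convex, coercive and Fr\'echet differentiable. Then
\[
\Phi(u):=\min_{u+W}I
\]
is attained, exactly at those $E\in u+W$ with $I'(E)|_W=0$. Moreover $\Phi\in\cC^1(Z,\R)$, and $\Phi'(u)=I'(E)$ for every such $E$.
\end{Lem}

\begin{proof}
The direct method gives a minimizer $E$, and convexity gives the characterization. For $y\in Z$ and $w\in W$ we have $I(E+y+w)\ge I(E)+I'(E)[y]$. Hence
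\[
\Phi(u)+I'(E)[y]\le\Phi(u+y)\le I(E+y)=\Phi(u)+I'(E)[y]+o(\|y\|_Z).
\]
So $\Phi'(u)=I'(E)$, and $\Phi$ lies above all its tangent planes. Fix $u$ and put $\rho(y)=\Phi(u+y)-\Phi(u)-\Phi'(u)[y]$, so that $0\le\rho(y)=o(\|y\|_Z)$. The tangent plane at $u+y$ yields
\[
\big(\Phi'(u+y)-\Phi'(u)\big)[z]\le\rho(y+z)-\rho(y)\le\rho(y+z).
\]
Taking the supremum over $\|z\|_Z=\|y\|_Z$ shows that $\Phi'(u+y)\to\Phi'(u)$ as $y\to0$.
\end{proof}

We also need the linking theorem and the symmetric mountain pass theorem \cite[Theorems~5.3 and~9.12]{Ra}, in the following special case.

\begin{Th}\label{thm:Ra}
Let $Y=Y^+\oplus\tY$ be an orthogonal splitting of an infinite-dimensional Hilbert space, with $\dim\tY<\infty$. Suppose that $\Psi\in\cC^1(Y,\R)$ has these properties:
\begin{itemize}
\item[(i)] if $\Psi(v_n)$ is bounded and $\Psi'(v_n)\to0$, then $(v_n)$ has a convergent subsequence;
\item[(ii)] $\Psi\le\Psi(0)=0$ on $\tY$, and $\inf\{\Psi(v):v\in Y^+,\ \|v\|=r\}>0$ for some $r>0$;
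\item[(iii)] $\Psi(v)\to-\infty$ as $\|v\|\to\infty$ in any finite-dimensional subspace.
\end{itemize}
Then $\Psi$ has a positive critical value. If $\Psi$ is even, its set of critical values is unbounded.
\end{Th}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By (C) and Lemma~\ref{lem:F}~a), the functional $I(E)=\int_\Om G(x,E)\,dx$ is convex, coercive and of class $\cC^1$ on $L^p$. We apply Lemma~\ref{lem:reduction} with $Z=L^p$ and $W=\cW$, and define $\Psi\in\cC^1(Y,\R)$ by
\[
\Psi(v):=\frac12\|v\|^2-\Phi(v)=\max_{v+\cW}J.
\]
The lemma shows that $E\in v+\cW$ solves \eqref{eq:main} if and only if $E$ minimizes $I$ on $v+\cW$ and $\Psi'(v)=0$. In particular, $J$ and $\Psi$ have the same critical values.

\medskip\noindent\emph{Step 1: Compactness.}
Let $\Psi(v_n)$ be bounded and $\Psi'(v_n)\to0$, and let $E_n$ minimize $I$ on $v_n+\cW$. Since $\Phi'(v_n)[v_n]=I'(E_n)[E_n]$, Lemma~\ref{lem:F}~c) gives
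\[
c|E_n|_p^p-C\le\int_\Om h(x,E_n)\,dx=\Psi(v_n)-\frac12\Psi'(v_n)[v_n]\le C(1+\|v_n\|).
\]
Consequently
\[
\frac12\|v_n\|^2=\Psi(v_n)+I(E_n)\le C(1+|E_n|_p^p)\le C(1+\|v_n\|).
\]
Thus $(v_n)$ is bounded in $Y$, and a subsequence converges in $L^p$. As $\Phi'$ is continuous on $L^p$, the functionals $(v_n,\cdot)_\mu=\Psi'(v_n)+\Phi'(v_n)|_Y$ converge in $Y^*$ along this subsequence. This proves (i).

\medskip\noindent\emph{Step 2: Existence and multiplicity.}
For $v\in Y$ and $w\in\cW$ we have $I(v+w)\ge\frac12(v+w,v+w)_V\ge\frac12(v,v)_V$. Hence
\begin{equation}\label{eq:sandwich}
\frac12Q(v)-\eps|v|_2^2-C_\eps|v|_p^p\le J(v)\le\Psi(v)\le\frac12Q(v),
\end{equation}
and (ii) follows from \eqref{eq:Q}. Lemma~\ref{lem:F}~a) also gives
\[
\Psi(v)\le\frac12\|v\|^2-c\,\dist_{L^p}(v,\cW)^p+C.
\]
The distance is a norm on $Y$, because $\cW$ is closed in $L^p$ and $Y\cap\cW=\{0\}$. Since $p>2$, we get (iii).

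Theorem~\ref{thm:Ra} now provides a solution with positive energy. If $F$ is even, so is $\Psi$, and the critical values are unbounded. They are nonnegative, since every solution satisfies
\begin{equation}\label{eq:energy}
J(E)=J(E)-\frac12J'(E)[E]=\int_\Om h(x,E)\,dx.
\end{equation}
This proves b).

\medskip\noindent\emph{Step 3: The ground state.}
Let $E$ be a solution. We test \eqref{eq:main} with $2E^+-E$ and use $Q(E)\le Q(E^+)$ and Lemma~\ref{lem:F}~b):
\begin{equation}\label{eq:gap}
\begin{aligned}
c\|E^+\|^2\le2Q(E^+)-Q(E)&=\int_\Om\langle f(x,E),2E^+-E\rangle\,dx\\
&\le\eps|2E^+|_2^2+C_\eps|2E^+|_p^p.
\end{aligned}
\end{equation}
Fixing $\eps$ small, we find $r_0>0$, independent of $E$, such that $E^+=0$ or $\|E^+\|\ge r_0$. If $E^+=0$, then $J(E)\le\frac12Q(E)\le0$. Conversely, if $J(E)\le0$, then $f(x,E)=0$ a.e.\ by \eqref{eq:energy} and Lemma~\ref{lem:F}~c), so $E^+=0$ by \eqref{eq:gap}. Therefore
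\[
\{v\in Y:\Psi'(v)=0,\ \Psi(v)>0\}=\{v\in Y:\Psi'(v)=0,\ \|v^+\|\ge r_0\}.
\]
This set is closed, and it is nonempty by Step~2. By Step~1, $\Psi$ attains its infimum on it. The corresponding solution is a ground state.\qed

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We start from a convex problem with an explicit ground state $z$, whose integrand is constant along a segment through $z(x)$, and we lower the integrand near $z(x)$. Solutions which oscillate between the ends of the segment come arbitrarily close to the old ground state energy, but no solution attains it. We take $p=4$ and choose three small parameters $\de,\si,\eta>0$, in this order.

For $L\in GL(3)$ the substitution $E\mapsto LE(L^T\cdot)$ turns \eqref{eq:main} into a problem of the same kind. We may therefore define $\chi$ by means of any Euclidean norm. We use
\[
|u|_*^2=(u_1+3u_3)^2+u_2^2+u_3^2.
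\]

For $A\in\cC^2(\R^3)$ put $\widehat A(v,s)=A(v/\sqrt s)$ on $\R^3\times(0,\infty)$, and
\[
\Delta_A(t,u,y)=A(y)-A(u)-\Big\langle\nabla A(u),ty-\frac{t^2+1}2u\Big\rangle.
\]
Then $\vp(t,x,u,v)=-\Delta_{F_0(x,\cdot)}(t,u,tu+v)$. For $t>0$, the number $\Delta_A(t,u,y)$ is the height of $\widehat A$ at $(ty,t^2)$ above its tangent plane at $(u,1)$. Let $\cH_A(u)$ be the Hessian of $\widehat A$ at $(u,1)$. Since $\widehat A(tv,t^2s)=\widehat A(v,s)$, it is also the Hessian at $(tu,t^2)$, up to rescaling $v$ and $s$. If $q\ge0$ is a quadratic form, then $\widehat q=q(v)/s$ is convex, and one computes
\begin{align}
\Delta_{q^2}(t,u,y)&=(q(y)-q(u))^2+2q(u)q(y-tu),\label{eq:Dq}\\
\cH_{q^2}(u)[k,\kappa]&=2\big(\langle\nabla q(u),k\rangle-\kappa q(u)\big)^2+4q(u)q(k-\kappa u).\notag
\end{align}
Where $q(u)>0$, the kernel of $\cH_{q^2}(u)$ is thus $\ker q\times\{0\}$.

\medskip\noindent\emph{Step 1: An integrand with a flat direction.}
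Let $q_1(u)=|u|^2$ and $q_2(u)=\frac12u_2^2+2u_3^2$. On the cone $\Sigma=\{u\ne0:q_2(u)\ge q_1(u)\}$ we have $u_3^2\ge u_1^2+\frac12u_2^2$, hence
\begin{equation}\label{eq:angle}
\pa_1^2\frac1{|u|_*}=\frac{2(u_1+3u_3)^2-u_2^2-u_3^2}{|u|_*^5}>0\qquad\text{on }\Sigma.
\end{equation}
Let $M$ be the convolution of $\max\{s_0,s_1,s_2\}$ with an even mollifier supported in $[-\frac18,\frac18]^3$. It is smooth, convex and nondecreasing, $M\ge\max$, and $M(s_0+s,s_1+s,s_2+s)=M(s_0,s_1,s_2)+s$. Call $s_j$ \emph{active} if $s_j\ge\max-\frac14$. Locally $M$ depends only on the active arguments, and $M=\max$ if just one is active. Define
\[
A=M(A_0,A_1,A_2),\qquad A_0(u)=\de^2(|u|_*-\de)_+^4+\de^2|u|^2,\qquad A_j=q_j^2-j\quad(j=1,2).
\]
All $\widehat A_j$ are convex; for $j=0$ note that $r\mapsto(\sqrt r-\de)_+^4$ is convex and nondecreasing. So $\widehat A$ is convex and $\Delta_A\ge0$. For small $\de$ we have $A=A_0$ in a fixed neighbourhood of $0$, and
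\begin{equation}\label{eq:flat}
A(u)=A_2(u)\qquad\text{if }|u\pm me_3|<2\text{ for some }m\ge10.
\end{equation}

Moreover $A(u)=\de^2|u|^2+B(\chi(u))$, where $B(0)=0$ and, away from $0$, $B=M(B_0,B_1,B_2)$ with
\[
B_0(y)=\de^2|y|_*^4,\qquad
B_j(y)=\Big(1+\frac\de{|y|_*}\Big)^4q_j(y)^2-\de^2\Big(1+\frac\de{|y|_*}\Big)^2|y|^2-j.
\]
We claim that $\cH_B(y)$ is positive definite for all $y\ne0$ if $\de$ is small. By the properties of $M$ it suffices to check this for the active $B_j$, and it is clear for $B_0$. The functions $B_1,B_2$ are active only where $\rho:=|y|\ge c$, with $c$ independent of $\de$, and $B_2$ only in $\Sigma$. With $\lambda=\de/\rho$ we have
\[
\rho^{-4}\big(B_j(\rho\theta)+j\big)=q_j(\theta)^2+4\lambda\,\frac{q_j(\theta)^2}{|\theta|_*}+O(\lambda^2)
\]
in $\cC^2$ near $|\theta|=1$. The form $\cH_{q_1^2}$ is positive definite. On $\Sigma$ the form $\cH_{q_2^2}\ge0$ degenerates only in the direction $(e_1,0)$, in which the Hessian of the second term is positive by \eqref{eq:angle}. By compactness the sum is positive definite for small $\lambda>0$. This proves the claim, and we fix $\de$.

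\medskip\noindent\emph{Step 2: The convex problem.}
Let $\Om=(0,\pi)^2\times(0,\frac\pi2)$ and $\mu=\id$. The Maxwell eigenvalues of this box are $n_1^2+n_2^2+4n_3^2$, with integers $n_i\ge0$ of which at most one vanishes. The first is $2$ and is simple, with eigenfield
\[
z(x)=m(x)e_3,\qquad m(x)=20\sin x_1\sin x_2,
\]
and the second is $5$. Put $\Om_0=\{x\in\Om:m(x)>10\}$ and
\[
a(x)=2e_3-\si\frac{\nabla A(z(x))}{m(x)},\qquad
\bar G(x,u)=\frac{\langle a(x),u\rangle^2}{2a_3(x)}+\si A(u).
\]
Then $\bar G=\frac12\langle Vu,u\rangle+\si B(\chi(u))$ with $V=a\otimes a/a_3+2\si\de^2\id$. For small $\si$ the tensor $V$ is uniformly positive definite. It is Lipschitz continuous because $A$ is quadratic near $0$.

Since $\Om$ is convex, each $E\in H_0(\curl;\Om)$ is of the form $v+\nabla\phi$ with $\phi\in H^1_0(\Om)$, $\dv v=0$ and $v\in H^1$; see \cite[Theorem~2.17]{ABDG}. If $E\in\cV$, then $\dv(V\nabla\phi)=-\dv(Vv)\in L^2(\Om)$, so $\phi\in H^2(\Om)$ by regularity on convex domains \cite[Theorem~3.2.1.2]{Gr}. Thus $\cV$ embeds into $H^1$, and (L2) holds.

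Let $\bar J$ be the energy with integrand $\bar G$. As $\pa_u\bar G(x,z)=2z$, the field $z$ is a critical point of $\bar J$, at the level
\[
c_0:=\bar J(z)=\si\int_\Om\Delta_A(0,z,0)\,dx\in[0,C\si].
\]
Consider $y=\alpha z+l$, where $l\in X$ is divergence-free and orthogonal to $z$, $\alpha\ge0$, and $\max\{\alpha,\|l\|\}=1$. We claim that for small $\si$
\begin{equation}\label{eq:nondeg}
\bar J(y)\ge c_0+\tfrac14\|l\|^2,\qquad|y-z|_2\le C\|l\|.
\end{equation}
The second inequality is clear. For the first, note that $\bar G$ differs from $u_3^2+\si A$ by a quadratic form of size $O(\si)$, that $|A(u)|\le C(1+|u|^4)$, and that $\|l\|^2\ge5|l|_2^2$. If $\alpha=1$, Taylor expansion at $z$ gives
\[
\bar J(y)-c_0\ge\tfrac12\|l\|^2-|l|_2^2-C\si\big(|l|_2^2+|l|_4^4\big)\ge\big(\tfrac3{10}-C\si\big)\|l\|^2.
\]
If $\|l\|=1$, then $\bar J(y)-c_0\ge\frac12\|y\|^2-|y|_2^2-C\si\ge\frac3{10}-C\si$. This proves \eqref{eq:nondeg}, and we fix $\si$.

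\medskip\noindent\emph{Step 3: The perturbation.}
Let $b\in\cC^\infty(\R^3)$ be radial and nondecreasing in $|k|$, with $b(k)=-1$ for $|k|\le\frac12$, $b(k)<0$ for $|k|<1$, and $b(k)=0$ for $|k|\ge1$. Let
\[
\zeta_1=(\tfrac1{10},\eta^2,0),\qquad\zeta_2=(\tfrac2{10},0,\eta^2),\qquad\zeta_3=(\tfrac3{10},-\eta^2,-\eta^2).
\]
For $x\in\Om_0$, \eqref{eq:flat} shows that $a_1(x)=0$ and that $\bar G(x,z+k)$ does not depend on $k_1$ when $|k|<2$. Hence $\xi_j(x):=2z-\pa_u\bar G(x,z+\zeta_j)=O(\eta^2)$. Fix smooth cut-off functions $\beta_j$ with disjoint supports in $\{|k|<\frac12\}$ and $\beta_j=1$ near $\frac j{10}e_1$. Put
\[
P(x,k)=\eta b(k)+\sum_{j=1}^3\beta_j(k)\langle\xi_j(x),k\rangle,\qquad
G(x,u)=\bar G(x,u)+P(x,u-z)+P(x,-u-z)
\]
for $x\in\Om_0$, and $G=\bar G$ elsewhere. Then $G$ is even in $u$, and for $x\in\Om_0$
\begin{equation}\label{eq:wells}
\pa_uG(x,z+k)=2z\quad\text{for }k\in\{\pm e_1,\zeta_1,\zeta_2,\zeta_3\},\qquad G(x,z\pm e_1)=\bar G(x,z).
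\end{equation}

We have $G=\frac12\langle Vu,u\rangle+F_0(x,\chi(u))$, where $F_0(x,\cdot)-\si B$ is $O(\eta)$ in $\cC^2$ and supported in a fixed compact subset of $\R^3\setminus\{0\}$. So for small $\eta$ conditions (F0)--(F4) hold, and $F_0(x,y)>0$ and $\cH_{F_0(x,\cdot)}(y)$ is positive definite for $y\ne0$. This gives (F5i) for $t>0$, with strict inequality if $tu+v\ne u$. The same holds for $t=0$. Indeed, then $\vp=-h_0(x,u)-F_0(x,v)$, and $h_0(x,u)>0$ for $u\ne0$ because $s\mapsto F_0(x,\sqrt s\,u)$ is strictly convex.

\medskip\noindent\emph{Step 4: Every solution with $\curlop E\ne0$ has $J(E)>c_0$.}
Replacing $E$ by $-E$ if necessary, we choose $t>0$ such that the divergence-free part $y$ of $tE$ is as in \eqref{eq:nondeg}. Testing \eqref{eq:main} with $ty-\frac{t^2+1}2E$ yields
\begin{equation}\label{eq:identity}
J(E)=\bar J(y)+\int_\Om\big(\Delta_{\bar G}-R\big)\,dx.
\end{equation}
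Here the integrand is evaluated at $(t,u,y)=(t,E(x),y(x))$, and
\[
R=(G-\bar G)(x,u)+\Big\langle\pa_u(G-\bar G)(x,u),ty-\frac{t^2+1}2u\Big\rangle.
\]
Always $\Delta_{\bar G}\ge\si\Delta_A\ge0$, and $R=0$ outside the set
\[
S=\{x\in\Om_0:|E-z|<1\text{ or }|E+z|<1\}.
\]

Let $x\in S$. Since $A\ge A_2$, with equality near $u$, we get from \eqref{eq:Dq}
\[
\Delta_{\bar G}\ge\si\Delta_{q_2^2}\ge\si\big((t-1)^2+(y_3-tu_3)^2\big).
\]
For the last inequality put $N=\sqrt{q_2}$ and use $N(u)\ge9$ and $|t-1|N(u)\le|N(y)-N(u)|+N(y-tu)$. Suppose first that $k=u-z$ satisfies $|k|<1$. We write
\[
ty-\frac{t^2+1}2u=t(y-z)-\frac{t^2+1}2k-\frac{(t-1)^2}2z.
\]
The vector $\nabla b(k)$ is a bounded nonnegative multiple of $k$, and $\langle k,t(y-z)-\frac{t^2+1}2k\rangle\le\frac12|y-z|^2$. The terms with $\beta_j$ contribute at most $C\eta^2(1+|y-z|^2+(t-1)^2)$ to $R$, and only where $b=-1$. For small $\eta$ we obtain
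\[
R\le\tfrac12\eta\,b(k)+C\eta\big(|y-z|^2+(t-1)^2\big)<C\eta\big(|y-z|^2+(t-1)^2\big).
\]
If $|u+z|<1$, the same bound holds with $|y+z|$ in place of $|y-z|$. In this case $u_3<0$, so $|z|\le m-tu_3\le|y-z|+|y_3-tu_3|$, and $|y+z|\le3|y-z|+2|y_3-tu_3|$. Taking $\eta$ small compared with $\si$, we have in both cases
\[
\Delta_{\bar G}-R>-C\eta|y-z|^2\qquad\text{on }S.
\]

For small $\eta$, \eqref{eq:nondeg} and \eqref{eq:identity} now give $J(E)\ge c_0+\frac18\|l\|^2$. Suppose that $J(E)=c_0$. Then $y=z$, the set $S$ is null, and $\Delta_A(t,E,z)=0$ a.e. So $\widehat A$ is affine on the segment from $(E(x),1)$ to $(tz(x),t^2)$. For $x\in\Om_0$ its Hessian at the second point has kernel $\R e_1\times\{0\}$, by \eqref{eq:flat}. Hence $t=1$, and $E-z=\nabla\phi$ with $\phi\in H^1_0(\Om)$ and $\pa_3\phi=0$ in $\Om_0$. As $\Om_0$ is a union of vertical segments ending on $\pa\Om$, we get $\phi=0$ in $\Om_0$. Then $E=z$ in $\Om_0$, which is impossible because $S$ is null.

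\medskip\noindent\emph{Step 5: Solutions with energy close to $c_0$.}
We use the pyramid construction of Cellina \cite{Ce} and Friesecke \cite{Fr}. For small $\tau>0$ the function
\[
\psi(x)=\big(\min\{\tau-|x_1|,\ 1+\langle\zeta_1,x\rangle,\ 1+\langle\zeta_2,x\rangle,\ 1+\langle\zeta_3,x\rangle\}\big)_+
\]
is supported on a thin triangular plate. There $\nabla\psi\in\{\pm e_1,\zeta_1,\zeta_2,\zeta_3\}$ a.e., and $\nabla\psi=\pm e_1$ except on a fraction $O(\tau)$ of the volume. By Vitali's covering theorem, countably many disjoint translated and dilated copies of the plate fill $\Om_0$ up to a null set. Let $\phi_\tau$ be the sum of the corresponding functions $r_i\psi((x-x^i)/r_i)$. It is Lipschitz continuous and vanishes outside $\Om_0$, so $E_\tau=z+\nabla\phi_\tau\in X$. By \eqref{eq:wells},
\[
\curlop\curlop E_\tau=2z=\pa_uG(x,E_\tau),\qquad J(E_\tau)=c_0+O(\tau).
\]
Step~4 applies to $E_\tau$ and to every solution of positive energy. Hence $J(E_\tau)>c_0\ge0$, the infimum of the positive critical values is $c_0$, and it is not attained.\qed

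\end{document}
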